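\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{Local limit law of a second class particle at a TASEP shock, with optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
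\maketitle

\begin{abstract}
We study a second class particle at the shock of TASEP with non-random initial densities $\lambda<\rho$. Ferrari, Ghosal and Nejjar showed that its position and its number of steps converge in distribution on the scale $t^{1/3}$. We prove the joint local limit theorem, with an exponentially weighted error of relative order $t^{-1/3}$. Convergence of all moments follows. If the $k$th particle starts within $\Or(|k|^\alpha)$ of its regular position, with $\alpha<1/3$, the rate is $t^{\alpha-1/3}$. Both this rate and the threshold $1/3$ are optimal. For rougher initial conditions we show that the joint law factorizes into two one-sided laws, up to an error $\Or(1/t)$. The proofs start from an exact formula for the joint law, valid for arbitrary initial conditions.
\end{abstract}

\section{Introduction and main result}
In the totally asymmetric simple exclusion process (TASEP) each site of $\Z$ holds at most one particle. Every particle attempts at rate one to move one site to the right, and succeeds if that site is empty. On local functions of the configuration $\eta\in\{0,1\}^\Z$ the generator is
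\begin{equation}
Lf(\eta)=\sum_{j\in\Z}\eta_j(1-\eta_{j+1})\big(f(\eta^{j,j+1})-f(\eta)\big),
\end{equation}
where $\eta^{j,j+1}$ is $\eta$ with the entries $j$ and $j+1$ swapped. We label particles from right to left.

A \emph{second class particle} jumps to empty sites like any other particle, but it is pushed back by one site when an ordinary particle jumps onto it. We start one such particle at the origin. We write $X_t$ for its position at time $t$ and $N_t$ for the number of its steps, in either direction, up to time $t$. If the initial density is $\lambda$ on the left and $\rho>\lambda$ on the right, a shock forms and $X_t$ follows it.

For Bernoulli initial conditions $X_t$ has Gaussian fluctuations of order $t^{1/2}$, inherited from the initial randomness~\cite{FF94}. For non-random initial conditions the scale is $t^{1/3}$. Building on~\cite{FN15,FO18}, Ferrari, Ghosal and Nejjar~\cite{FGN19} proved that the rescaled pair $(X_t,N_t)$ converges in distribution to a linear image of two independent GOE Tracy-Widom variables. Ferrari and Nejjar~\cite{FN24} then obtained the joint limit law of $X_t$ at several times, for a general class of initial conditions. Zhang~\cite{Zh24} extracted the $t^{1/3}$ fluctuations hidden in the Bernoulli case. Other shocks were treated in~\cite{BF22,QR20} for TASEP and in~\cite{Ne20} for ASEP.

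All these results on the scale $t^{1/3}$ are statements of weak convergence. The pair $(X_t,N_t)$ is spread over about $t^{2/3}$ lattice points, and they do not give the probability of any one of these points. Nor do they give a rate or the asymptotics of moments. We obtain all three here.

\subsubsection*{Main result}
The initial positions form a decreasing sequence $(y_k)_{k\in\Z}$, and $y_0=0$ is the second class particle. We assume that there are infinitely many holes on the right. Fix $0<\lambda<\rho<1$ and put
\begin{equation}
\begin{gathered}
d_1=\lambda,\quad d_2=\rho,\quad c_i=1-d_i,\quad \chi_i=c_id_i,\\
\mathbf v=1-\lambda-\rho,\quad \mathbf u=1-\lambda-\rho+2\lambda\rho .
\end{gathered}
\end{equation}
Since $X_t$ and $N_t$ have the same parity, $(x,n)$ will always be a pair of integers of equal parity. Let $F$ be the GOE Tracy-Widom distribution function~\cite{TW96}, and define
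\begin{equation}
s_i=\frac{2\chi_it+(1-2d_i)x-n}{2^{1/3}\chi_i^{2/3}t^{1/3}},\qquad
\pi_t(x,n)=\frac{2^{4/3}(\rho-\lambda)}{(\chi_1\chi_2)^{2/3}\,t^{2/3}}\,F'(s_1)F'(s_2).
\end{equation}

\begin{thm}\label{ThmMain}
Let $0\le\alpha<1/3$ and assume that
\begin{equation}\label{eqIC}
|y_k+k/\lambda|\le C_0|k|^\alpha\quad(k>0),\qquad |y_k+k/\rho|\le C_0|k|^\alpha\quad(k<0).
\end{equation}
For every $M$ there is a constant $C$ such that, for all large $t$ and all $(x,n)$,
\begin{equation}\label{eqMain}
\big|\Pb(X_t=x,N_t=n)-\pi_t(x,n)\big|\le C\,t^{\alpha-1}e^{-M(|s_1|+|s_2|)}.
\end{equation}
In particular, $\sum_{x,n}|\Pb(X_t=x,N_t=n)-\pi_t(x,n)|=\Or(t^{\alpha-1/3})$. This sum still tends to $0$ if the deviations in \eqref{eqIC} are only $o(|k|^{1/3})$.
\end{thm}

The initial condition of~\cite{FGN19} satisfies \eqref{eqIC} with $\alpha=0$. Let $\xi_1,\xi_2$ be independent with law $F$, and define $(\mathcal X,\mathcal N)$ by
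\[
(1-2d_i)\mathcal X-\mathcal N=2^{1/3}\chi_i^{2/3}\xi_i,\qquad i=1,2.
\]
This is the limit in Theorem~1.1 of~\cite{FGN19}.

\begin{cor}\label{CorMoments}
Assume \eqref{eqIC} with $\alpha<1/3$, and let $Z_t=t^{-1/3}(X_t-\mathbf vt,N_t-\mathbf ut)$. The distribution functions of $Z_t$ and $(\mathcal X,\mathcal N)$ differ uniformly by $\Or(t^{\alpha-1/3})$. If $g$ and $\nabla g$ grow at most exponentially, then $\E g(Z_t)=\E g(\mathcal X,\mathcal N)+\Or(t^{\alpha-1/3})$. For instance, when $\alpha=0$,
\begin{equation}
\begin{aligned}
\E X_t&=\mathbf vt+\frac{\chi_1^{2/3}-\chi_2^{2/3}}{2^{2/3}(\rho-\lambda)}\,\E(\xi_1)\,t^{1/3}+\Or(1),\\
{\rm Var}X_t&=\frac{\chi_1^{4/3}+\chi_2^{4/3}}{2^{4/3}(\rho-\lambda)^2}\,{\rm Var}(\xi_1)\,t^{2/3}+\Or(t^{1/3}).
\end{aligned}
\end{equation}
\end{cor}

Since $X_t$ has atoms of size $t^{-1/3}$, the rate for the distribution functions is exact for every initial condition with $\alpha=0$. The local estimate is also sharp.

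\begin{prop}\label{PropSharp}
For each $\alpha\in[0,1/3)$ there is an initial condition satisfying \eqref{eqIC} for which
\[
\limsup_{t\to\infty}t^{1-\alpha}\sup_{x,n}|\Pb(X_t=x,N_t=n)-\pi_t(x,n)|>0 .
\]
There is also one satisfying \eqref{eqIC} with $\alpha=1/3$ for which $Z_t$ does not converge in distribution to $(\mathcal X,\mathcal N)$.
\end{prop}

Beyond this threshold the GOE laws may be lost, but the product structure survives at the local level. Consider two ordinary TASEPs, with particle positions $x^{(i)}_k(t)$. System~1 consists of the particles $k\ge1$, started at $y_k$. In system~2, particle $k$ starts at $y_k$ for $k\le0$ and at $-k$ for $k\ge1$. Their height functions are
\begin{equation}
h_i(x,t)=x+2\max\{k:x_k^{(i)}(t)\ge x\},\qquad \max\emptyset=0 .
\end{equation}

\begin{thm}\label{ThmGeneral}
Let $|x-\mathbf vt|\le(\rho-\lambda)t/2$ and $|x|<n\le C_0t$. Suppose that, for $i=1,2$ and all $y\in\Z$,
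\begin{equation}\label{eqGeneralIC}
h_i(y,0)\ge n-2\chi_it+(1-2d_i)(y-x)-C_0t^{1/3}\Big(1+\frac{|y-x+(1-2d_i)t|}{t^{2/3}}\Big)^{3/5}.
\end{equation}
Then $\Pb(h_i(x,t)=n)=\Or(t^{-1/3})$ and
\begin{equation}
\Pb(X_t=x,N_t=n)=(\rho-\lambda)\,\Pb(h_1(x,t)=n)\,\Pb(h_2(x,t)=n)+\Or(t^{-1}),
\end{equation}
with constants depending only on $\lambda,\rho,C_0$.
\end{thm}

Condition \eqref{eqGeneralIC} is one-sided, and no limit of the initial profile is assumed. It asks the profile to stay, up to a margin, above the line that the hydrodynamic flow carries to height $n$ at $(x,t)$. The margin is wide enough for profiles as rough as a random walk. Theorem~\ref{ThmGeneral} is a local and quantitative counterpart of the asymptotic independence in~\cite{FN15,FN24}. We treat only TASEP, at one time and with fixed densities.

\subsubsection*{Method and outline}
The decorrelation arguments of~\cite{FGN19,FN24} locate the particle up to $o(t^{1/3})$, which is too coarse for us. We start instead from an exact formula for $\Pb(X_t=x,N_t=n)$, Theorem~\ref{ThmExact}. It is a single contour integral of a determinant with two bordering rows and columns.

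Earlier exact formulas concern the position when all other particles start on one side~\cite{TW09}, or special orderings of the species~\cite{CS10,Lee17}. The full transition probability of the two-species TASEP was found by nested Bethe ansatz in~\cite{GMW23}. Our Proposition~\ref{PropTransition} is a determinantal version of it for one second class particle. What makes the formula useful is that the other particles can be summed out.

The determinant has one diagonal block for each side of the shock. We show that the blocks interact weakly, and that the border produces one factor of order $t^{-1/3}$ from each. Inside a block we use hitting probabilities of a random walk, an idea due to Matetski, Quastel and Remenik~\cite{MQR21}. Our contours are level curves of $|w|^c|1-w|^{1-c}$, familiar from periodic TASEP~\cite{BL18}.

Section~\ref{SectResults} contains the exact formula and the tail estimates. Section~\ref{SectProof} states the preliminary results, deduces the theorems from them, and then proves them. Contour integrals include the factor $1/(2\pi{\rm i})$. The positive constants $C$ (large) and $\gamma$ (small) may change from line to line. We write $s^\pm=\max(\pm s,0)$ and
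\begin{equation}
r=(n+x)/2,\qquad l=(n-x)/2
\end{equation}
for the numbers of right and left steps.

\section{Some results on TASEP with a second class particle}\label{SectResults}
\subsection{Second class particle and height functions}
Let $L_t$ be the number of left steps up to time $t$. We recall a fact from Section~2 of~\cite{FN24}.

\begin{lem}\label{LemHeights}
Under the basic coupling, $h_1(X_t,t)=h_2(X_t,t)=N_t$, and $h_1-h_2$ is non-decreasing in the space variable.
\end{lem}
\begin{proof}
Turn the particles initially on the right and the holes initially on the left into second class particles. This does not alter the path of $X$. The first class particles now form system~1, and all particles together form system~2. Hence $L_t$ counts the particles of system~1 to the right of $X_t$, and $N_t-L_t$ counts the holes of system~2 to its left. The identities follow, because $h_2(x,t)=-x+2\#\{\text{holes to the left of }x\}$. Monotonicity holds because system~1 is contained in system~2.
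\end{proof}

\subsection{An exact formula for the joint law}
For $r,l\ge0$ let $B_1=\{1,\dots,l+1\}$, $B_2=\{b\le0:y_b+b\le r\}$ and $B=B_1\cup B_2$. For $a,b\in B$ and $j\in\{0,1\}$ define
\begin{equation}
g_b(w)=e^{t(w-1)}w^{y_b+b-r}(w-1)^{l-b}(1-\theta/w)^{\Id_{b>0}},
\end{equation}
\begin{equation}\label{eqTK}
T_{ab}=\Res_{w=1}\frac{g_b(w)}{(w-1)g_a(w)},\qquad
K_{ab}=\Res_{v=0}\Res_{u=1}\frac{g_b(v)}{g_a(u)}\frac{v-1}{(u-1)^2(v-u)},
\end{equation}
\begin{equation}
\mathsf U_{aj}=\Res_{u=1}\frac{u^j}{(u-1)^2g_a(u)},\qquad
\mathsf V_{jb}=\Res_{v=0}\frac{g_b(v)}{v^j(v-\theta)}.
\end{equation}

\begin{thm}\label{ThmExact}
For every initial condition, every $t\ge0$ and every radius $R\in(0,1)$,
\begin{equation}\label{eqExact}
\Pb(X_t=x,N_t=n)=-\oint_{|\theta-1|=R}\Delta(\theta)\,d\theta,\qquad
\Delta(\theta)=\det\begin{pmatrix}T+K&\mathsf U\\ \mathsf V&0\end{pmatrix}.
\end{equation}
\end{thm}

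Particles with labels outside $B$ do not influence this event. Those with $k>l+1$ meet the second class particle only after its $(l+1)$th left step. The others lie beyond the $(r+1)$th hole on its right. So we keep only the particles in $B$. Let $(x_a(t))_{a\in B}$ be the occupied sites in decreasing order. The second class particle is then at $x_{L_t}(t)$. Put $\fs=1-1/w$ and
\[
\alpha_a^j=\begin{cases}\fs+\zeta,&a<j,\\ \fs,&a=j,\\ 1,&a>j,\end{cases}\qquad
\beta_b=\begin{cases}\fs+\zeta,&b\le0,\\ 1,&b>0.\end{cases}
\]

\begin{prop}\label{PropTransition}
For decreasing $\vec x$ and $0\le j\le l+1$, the probability that $\vec x(t)=\vec x$ and $L_t=j$ equals
\begin{equation}\label{eqTransition}
P_j(\vec x)=[\zeta^j]\det\Big[\oint_{|w|=2}e^{t(w-1)}w^{y_b-x_a-1}\fs^{a-b}\frac{\alpha_a^j}{\beta_b}\,dw\Big]_{a,b\in B},
\end{equation}
where $[\zeta^j]$ extracts a Taylor coefficient at $\zeta=0$.
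\end{prop}
\begin{proof}
\emph{Forward equation.} Clearly $\partial_tP_j=\sum_a(P_j(\vec x-\vec e_a)-P_j(\vec x))$. Displaying only the arguments $(x_a,x_{a+1})$, the forward equation therefore reduces to
\[
\begin{aligned}
P_j(x,x)-P_j(x+1,x)&=0&&\text{if }j\notin\{a,a+1\},\\
P_j(x,x)&=0&&\text{if }j=a,\\
P_j(x,x)-P_j(x+1,x)&=P_{j-1}(x+1,x)&&\text{if }j=a+1,
\end{aligned}
\]
with $P_{-1}=0$. In the first two cases, rows $a$ and $a+1$ on the left side coincide. In the third case, up to a common factor, these rows have symbols $(\fs^2+\zeta\fs,\fs^2)$ on the left and $(\fs-\fs^2,\fs)$ on the right. The left determinant is thus $\zeta$ times the right one, as required.

\emph{Support.} We show that $P_j(\vec x)=0$ if $x_e<y_e$ for some $e$. Work modulo $\zeta^{j+1}$, so that $1/(\fs+\zeta)=\sum_{k\le j}(-\zeta)^k\fs^{-k-1}$. For $a\ge b$, the function $\fs^{a-b}\alpha_a^j/\beta_b$ is then a polynomial in $1/w$ of degree at most $a-b$, unless $0<b\le a\le j$. Outside this exception, the entry $(a,b)$ vanishes when $x_a+a<y_b+b$. Note that $x_a+a$ and $y_b+b$ are non-increasing.

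If $e\le0$ or $e>j$, all entries with $b\le e\le a$ vanish, and so does the determinant. If $0<e\le j$, then $x_j+j<0$, so all entries with $b\le0$ and $a\ge j$ vanish. Each surviving term of the determinant matches all columns $b\le0$ with rows $a<j$. Only $j-1$ factors $\fs+\zeta$ remain, and the coefficient of $\zeta^j$ is zero.

\emph{Initial condition.} Let $t=0$ and $x_a\ge y_a$ for all $a$. Expanding at $w=\infty$, we see that entries with $x_a>y_b$ vanish. The matrix is triangular, with determinant $\Id_{\vec x=\vec y}(1+\zeta)^{j-1}$. Its $\zeta^j$ coefficient is $\Id_{\vec x=\vec y}\Id_{j=0}$.

On the states with $x_a\ge y_a$ for all $a$, the forward equations are triangular and each state has finitely many predecessors. Hence their solution is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmExact}]
Take $j=l$ and $x_l=x$ in \eqref{eqTransition}. Sum over $x_{l-1},x_{l-2},\dots$ in this order, using
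\[
\sum_{m\le x'<m'}w^{-x'-1}\fs^a=(w^{-m-1}-w^{-m'-1})\fs^{a-1}.
\]
At each step the second term repeats the preceding row, and at the last step it is absent. The factor $w^{-x_a-1}\fs^a\alpha^l_a$ of row $a<l$ thus becomes $(\fs+\zeta)(w-1)^{a-1}w^{-r}$.

Modulo $\zeta^{l+1}$, rows $l$ and $l+1$ have no pole at $w=1$, so we shrink their contours around $0$. The factor of row $l$ is $(w-1)^{l+1}w^{-r-2}$. After summing over $x_{l+1}<x$, that of row $l+1$ is $-(w-1)^lw^{-r-1}$.

Substitute $\zeta=(1-\theta)/\theta$, so that $\fs+\zeta=(1-\theta/w)/\theta$ and
\[
[\zeta^l]G=-\oint G\,\theta^{l-1}(1-\theta)^{-l-1}d\theta
\]
on a small circle around $1$. The rows and columns contribute a factor $\theta^{1-l}$. Adding row $l+1$ to row $l$ turns the last two rows into $-\mathsf V_{1\cdot}$ and $-\mathsf V_{0\cdot}$. Hence the probability equals
\begin{equation}\label{eqBordered}
-\oint\frac{d\theta}{(1-\theta)^{l+1}}\det\begin{pmatrix}\mathsf M&\vec e_l&\vec e_{l+1}\\ \mathsf V_{1\cdot}&0&0\\ \mathsf V_{0\cdot}&0&0\end{pmatrix},\qquad
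\mathsf M_{ab}=\oint_{|w|=2}g_b(w)(w-1)^{a-l-1}dw .
\end{equation}
Let $\mathsf G_{ab}=\Res_{u=1}(u-1)^{l-b-1}/g_a(u)$. This matrix is upper triangular, with determinant $(1-\theta)^{-l-1}$. Split $\mathsf M=\mathsf M^0+\mathsf M^1$ into the residues at $0$ and $1$. Multiplying Laurent series at $1$ gives $\mathsf G\mathsf M^1=T$. Moreover,
\begin{equation}\label{eqKsum}
(\mathsf G\mathsf M^0)_{ab}=\sum_{k\ge0}\Res_{u=1}\frac{(u-1)^{k-2}}{g_a(u)}\,\Res_{v=0}\frac{g_b(v)}{(v-1)^k}=K_{ab}.
\end{equation}
Finally $\mathsf G\vec e_l=\mathsf U_{\cdot1}-\mathsf U_{\cdot0}$ and $\mathsf G\vec e_{l+1}=\mathsf U_{\cdot0}$. Multiplying the top block row by $\mathsf G$ proves \eqref{eqExact} for small $R$. The function $\Delta$ is rational with poles only at $0$ and $1$, so any $R<1$ will do.
\end{proof}

The one-sided systems have similar formulas. For system~1 use the index set $B_1$. For system~2 use $B$, with $y_b=-b$ for $b>0$. Define $T^\circ,K^\circ$ by \eqref{eqTK} from the functions $g_b^\circ(w)=e^{t(w-1)}w^{y_b+b-r-1}(w-1)^{l-b}$.

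\begin{lem}\label{LemOneSided}
Let $\mathsf u_a=\Res_{u=1}[u(u-1)^2g^\circ_a(u)]^{-1}$ and $\mathsf v_b=\Res_{v=0}g_b^\circ(v)$. For $r,l\ge1$,
\[
\Pb(h_i(x,t)=n)=\det(T^\circ+K^\circ-\mathsf u\mathsf v)-\det(T^\circ+K^\circ).
\]
\end{lem}
\begin{proof}
Sch\"utz's formula~\cite{Sch97} for ordinary TASEP is the determinant in \eqref{eqTransition} with $\alpha=\beta=1$. The same summation shows that $\Pb(x^{(i)}_{l+1}(t)\ge x)=\det\mathsf M$, with $g_b^\circ$ in place of $g_b$. This equals $\det(T^\circ+K^\circ)$, since now $\det\mathsf G=1$.

For $\Pb(x_l^{(i)}(t)\ge x)$, replace $(r,l)$ by $(r-1,l-1)$. This multiplies $g_b^\circ$ by $w/(w-1)$, which changes $K^\circ$ into $K^\circ-\mathsf u\mathsf v$. The index $l+1$ can be kept, since its row is now a unit vector. Subtracting the two probabilities gives the claim.
\end{proof}

\subsection{Some asymptotic results}
We use three facts about $F$.

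First, $F(s)=\det(I-\mathcal B_s)$, where $\mathcal B_s(u,v)=\Ai(u+v+s)$ acts on $L^2(\R_+)$~\cite{FS05}. With $\mathcal R_s=\mathcal B_s(I-\mathcal B_s)^{-1}$, it follows that $F'(s)/F(s)=\mathcal R_s(0,0)/2$.

Second, $\mathcal B_s^2$ is the Airy kernel on $(s,\infty)$. Its top eigenvalue is below $1$, and equals $1-\exp(-(\frac{2\sqrt2}3+o(1))|s|^{3/2})$ as $s\to-\infty$~\cite{Bo16}. Hence
\begin{equation}\label{eqGap}
\|(I-\mathcal B_s)^{-1}\|\le Ce^{C(s^-)^{3/2}}.
\end{equation}

Third, by the Painlev\'e representation~\cite{TW96}, $F,F',|F''|\le Ce^{-\gamma|s|^3}$ for $s\le0$, and $F',|F''|\le Ce^{-\gamma s^{3/2}}$ for $s\ge0$.

Let $G(m,m')$ be the last passage time across an $m\times m'$ rectangle of independent ${\rm Exp}(1)$ weights. It has the law of the largest Laguerre eigenvalue~\cite{Jo00}. So Theorem~2 of~\cite{LR10} gives, for $m,m'$ comparable to $t$ and $0\le u\le\gamma t^{2/3}$,
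\begin{equation}\label{eqLR}
\begin{aligned}
\Pb\big(G(m,m')\ge(\sqrt m+\sqrt{m'})^2+ut^{1/3}\big)&\le Ce^{-\gamma u^{3/2}},\\
\Pb\big(G(m,m')\le(\sqrt m+\sqrt{m'})^2-ut^{1/3}\big)&\le Ce^{-\gamma u^{3}}.
\end{aligned}
\end{equation}

\begin{lem}\label{LemTails}
Assume \eqref{eqIC} with $\alpha<1/3$, and let $\mathcal J_t=[-(\log t)^{2/5},(\log t)^{3/4}]$. If $(s_1,s_2)\notin\mathcal J_t^2$, then both $\Pb(X_t=x,N_t=n)$ and $\pi_t(x,n)$ are at most $Ct^{-1}e^{-M(|s_1|+|s_2|)}$.
\end{lem}
\begin{proof}
For $\pi_t$ this follows from the tails of $F'$. Since $N_t$ is dominated by a Poisson variable of mean $2t$, we have $\Pb(N_t\ge n)\le e^{-n/2}$ for $n\ge8t$, which suffices there. So we may assume $|x|\le n\le8t$, and then $|s_i|\le Ct^{2/3}$.

For $|x-\mathbf vt|\le(\rho-\lambda)t/2$ and $|s_i|\le Ct^{2/3}$ we claim that
\begin{equation}\label{eqHeightTails}
\begin{aligned}
\Pb(h_i(x,t)\ge n)&\le Ce^{-\gamma|s_i|^3}&&\text{if }s_i\le0,\\
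\Pb(h_i(x,t)\le n)&\le Cte^{-\gamma s_i^{3/2}}&&\text{if }s_i\ge0.
\end{aligned}
\end{equation}
By monotonicity in $n$ it is enough to treat $|s_i|\le\gamma t^{2/3}$. We have $h_i(x,t)\ge n$ exactly when all last passage times from $(y_k+k+1,k)$ to $(r,l)$ are at most $t$. Here $k>0$ for $i=1$ and $k\le0$ for $i=2$, and only $\Or(t)$ labels matter. The sides $m,m'$ of each rectangle satisfy
\[
(\sqrt m+\sqrt{m'})^2\le m/c_i+m'/d_i=t-2^{-2/3}\chi_i^{-1/3}s_it^{1/3}+\Or(t^\alpha).
\]
Equality holds up to $\Or(1)$ for some $k$ with $y_k$ close to $x-(1-2d_i)t$. By the restriction on $x$, this $k$ is on the correct side of the origin. This single rectangle gives the first bound in \eqref{eqHeightTails}.

The second is a union bound using \eqref{eqLR}. Sides shorter than $\gamma't$, with $\gamma'$ small, are first enlarged to $\gamma't$. Such a rectangle still has $(\sqrt m+\sqrt{m'})^2\le(1-\gamma')t$.

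Now apply \eqref{eqHeightTails} at $\mathbf vt\pm(\rho-\lambda)t/2$ and use Lemma~\ref{LemHeights}. This gives $\Pb(|X_t-\mathbf vt|>(\rho-\lambda)t/2)\le Cte^{-\gamma t}$, which suffices for those $x$. For the remaining $x$, Lemma~\ref{LemHeights} gives $\Pb(X_t=x,N_t=n)\le\Pb(h_i(x,t)=n)$ for both $i$. If $s_i\notin\mathcal J_t$, this is at most $Ct^{-2}e^{-2M|s_i|}$. If $s_i\in\mathcal J_t$, then $e^{M|s_i|}\le t$. The lemma follows.
\end{proof}

\section{Proof of the main theorem}\label{SectProof}
\subsection{Preliminary results}
Fix $M\ge1$, and let $t$ be large and $|x|,n\le Ct$. We write
\[
W(s)=C\exp\big(-Ms^++C(s^-)^{3/2}\big),
\]
where $C$ may again change between occurrences. We consider one side $i$ and drop the index from $c,d,\chi$. Set $\e=(\chi^2t)^{-1/3}$, $\he=2^{-1/3}c\,\e$, and
\[
\sigma=\log\frac wc-\log\frac{1-w}d,\qquad
\kappa=-c\log\frac wc-d\log\frac{1-w}d,\qquad
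f=w-c-\chi\sigma+(c-d)\kappa .
\]
The real parts of these functions are single-valued. Near $w=c$, where $\sigma$ is a local coordinate, we have $df/d\sigma=-(w-c)^2$ and
\begin{equation}\label{eqLocal}
\begin{gathered}
w-c=\chi\sigma+\Or(\sigma^2),\qquad f=-\tfrac13\chi^2\sigma^3+\Or(\sigma^4),\\
\kappa=\log(ce^{d\sigma}+de^{-c\sigma})=\tfrac12\chi\sigma^2+\Or(\sigma^3).
\end{gathered}
\end{equation}
For $\nu\in\{4M,5M\}$, the set $\{\re\kappa=\chi\nu^2\e^2/2\}$ consists of a loop $\Gamma_0(\nu)$ around $0$ and a loop $\Gamma_1(\nu)$ around $1$. As $t\to\infty$ they approach the two lobes of $\{\re\kappa=0\}$, which meet at $c$.

\begin{lem}\label{LemContours}
Take the sign $-$ on $\Gamma_0(\nu)$ and $+$ on $\Gamma_1(\nu)$. Then
\[
\max(2M\e,\gamma|w-c|)\le\pm\re\sigma\le C|w-c|,\qquad \pm t\re f\ge\gamma|w-c|^3\e^{-3}-C .
\]
Moreover, $\Gamma_0(\nu)\subset\{|w|<c\}$ and $\Gamma_1(\nu)\subset\{|1-w|<d\}$.
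\end{lem}

Let $s$ be a parameter with $|s|\le\log t$, and put $\tilde s=2^{-2/3}s$. For a point $A=(y,m)\in\Z^2$ with $y\equiv m\bmod2$, define
\[
\begin{aligned}
\sX(A)&=\tfrac12\chi\e^2\big(y-x+(c-d)t\big),\\
\sY(A)&=\tfrac12\e\big(m-n-(c-d)(y-x)+2\chi t\big)-\tilde s .
\end{aligned}
\]
With $z=\sigma/\e$, we also define
\begin{equation}\label{eqE}
\begin{aligned}
E(w;A)&=e^{t(w-c)}\Big(\frac wc\Big)^{\frac{m+y}2-r}\Big(\frac{1-w}d\Big)^{l-\frac{m-y}2}\\
&=\exp\Big(tf+z(\sY(A)+\tilde s)-\frac{2\kappa}{\chi\e^2}\sX(A)\Big).
\end{aligned}
\end{equation}
The points $A_b=(y_b,y_b+2b)$ lie on the initial height profile. Let $\sX_b,\sY_b$ be their coordinates. For $s=s_i$ we have $\sY_b=\e(dy_b+b)$.

Consider a decreasing sequence $(y_b)_{b\in I}$, indexed by an interval $I$, with $|y_b|\le C_1t$. We call it \emph{admissible} if
\begin{equation}\label{eqAdm}
\sY_b\ge-C_1(1+|\sX_b|)^{3/5}\qquad\text{for all }b\in I .
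\end{equation}
For $\e\le\delta\le1$, we call it \emph{$\delta$-flat} if in addition $|\sY_b|\le\delta$ on a subinterval of labels on which $\sX_b$ reaches beyond both $\pm\gamma_1t^{1/3}$. Here $C_1$ and $\gamma_1$ are fixed.

We take $R=(\lambda+\rho)/2$ in \eqref{eqExact}, and conjugate the matrix by the numbers $g_b(c_i)$, $b\in B_i$. This replaces $g_b$ by $\omega(w)E(w;A_b)$, where
\[
\omega=\omega_1=\frac{1-\theta/w}{1-\theta/c_1}\quad\text{on }B_1,\qquad \omega=\omega_2=1\quad\text{on }B_2.
\]
In Lemma~\ref{LemOneSided} the same normalization gives $\omega=c/w$. In all three cases $\omega(c)=1$. Uniformly in $\theta$, the function $\omega$ is analytic and bounded in a fixed neighborhood of $\Gamma_0$, and $1/\omega$ is so in a fixed neighborhood of $\Gamma_1$ and its interior.

Let $p$ be analytic on and inside $\Gamma_0(4M)$, except at $0$. Let $q$ be analytic on and inside $\Gamma_1(4M)$. Define a row vector and a column vector by
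\[
\Phi_b[p]=\oint_{\Gamma_0}p(v)E(v;A_b)\,dv,\qquad
\Psi_b[q]=\oint_{\Gamma_1}\frac{q(u)\,du}{(u-1)^2E(u;A_b)} .
\]
Let $\|p\|$ be the supremum of $|p(w)|e^{-|w-c|^2/\e^2}$ over the two loops $\Gamma_0(\nu)$, and define $\|q\|$ in the same way on the loops $\Gamma_1(\nu)$. A function that vanishes at $c$, and is analytic and bounded in a fixed neighborhood of the loops, has norm $\Or(\e)$.

By \eqref{eqKsum}, the normalized diagonal block is
\[
D=T+\sum_{k\ge0}\Psi[q_k]\Phi[p_k],\qquad p_k=\omega(v)\Big(\frac d{1-v}\Big)^k,\quad q_k=\frac1{\omega(u)}\Big(\frac{1-u}d\Big)^k .
\]
Here $T$ is restricted to the block and does not depend on $\omega$. The sum is finite. Since $(1-w)/d=e^{-c\sigma-\kappa}$, Lemma~\ref{LemContours} gives
\begin{equation}\label{eqpk}
\|p_k\|,\|q_k\|\le Ce^{-\he k},\quad\text{and a change of $\omega$ alters $p_k,q_k$ by $\Or(\e e^{-\he k})$ in norm.}
\end{equation}
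Finally, put
\[
H(p,q)=\Phi[p]T^{-1}\Psi[q],\qquad Q(p,q)=\Phi[p]D^{-1}\Psi[q],\qquad \cK(k,k')=H(p_k,q_{k'}).
\]

\begin{prop}\label{PropBounds}
For an admissible sequence the following hold.

(a) $|H(p,q)|\le\e W(s)\|p\|\|q\|$.

(b) Shortening $I$ by removing only labels with $|\sX_b|\ge\gamma_1t^{1/3}$ changes $H(p,q)$ by at most $e^{-\gamma t^{1/3}}\|p\|\|q\|$.

(c) The entries of $T^{-1}$ are bounded by $1$. The quantities $|E(w;A_b)|$ on $\Gamma_0$ and $|E(w;A_b)|^{-1}$ on $\Gamma_1$ are at most $\exp(-\gamma t|w-c|^3+Ct^{1/3})$. Also $|\Phi_b[p]|\le e^{Ct^{1/3}}\|p\|$ and $|\Psi_b[q]|\le e^{Ct^{1/3}}\|q\|$.
\end{prop}

Since $\det T=1$, we have $\det D=\det(I+\cK)$ and
\begin{equation}\label{eqWoodbury}
D^{-1}=T^{-1}-\sum_{k,k'}T^{-1}\Psi[q_k]\,(I+\cK)^{-1}(k,k')\,\Phi[p_{k'}]T^{-1}.
\end{equation}
Suppose that $|((I+\cK)^{-1}-I)(k,k')|\le\e W(s)e^{-\he(k+k')}$. Then \eqref{eqpk}, \eqref{eqWoodbury} and Proposition~\ref{PropBounds} imply, with $\vartheta=\e W(s)$,
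\begin{equation}\label{eqReg}
|Q(p,q)|\le\vartheta\|p\|\|q\|,\qquad |(D^{-1})_{ab}|\le e^{Ct^{1/3}}.
\end{equation}

\begin{prop}\label{PropFlat}
If the sequence is $\delta$-flat and $\delta W(s)$ is small enough, then \eqref{eqReg} holds with $\vartheta=\e W(s)$, and
\[
\det D=F(s)\big(1+\Or(\delta W(s))\big),\qquad Q(1,1)=-2\he\,\frac{F'(s)}{F(s)}+\Or(\e\delta W(s)).
\]
\end{prop}

\begin{prop}\label{PropDecoupling}
Suppose that $(y_b)_{b\in B_i}$ is admissible for side $i$ and satisfies \eqref{eqReg} with $\vartheta=\vartheta_i\le t^{-1/4}$, for $i=1,2$. Then, uniformly on $|\theta-1|=(\lambda+\rho)/2$,
\begin{equation}\label{eqDecoupling}
\Delta(\theta)=\det D_1\det D_2\Big[-\frac{(c_1-c_2)^2\,Q_1(1,1)Q_2(1,1)}{c_1c_2(\theta-c_1)(\theta-c_2)}+\Or(\mathcal E)\Big],
\end{equation}
where
\[
\mathcal E=\vartheta_1\vartheta_2(t^{-1/3}+\vartheta_1+\vartheta_2)+t^{-2/3}(\vartheta_1^2+\vartheta_2^2)+e^{-\gamma\sqrt t}.
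\]
The statement remains true if the two diagonal blocks of $K$ are multiplied by bounded complex numbers, in $\Delta$ as well as in $D_i$ and $Q_i$.
\end{prop}

\subsection{Proof of Theorem~\ref{ThmMain}}
By Lemma~\ref{LemTails} we may assume $s_1,s_2\in\mathcal J_t$. In this range $W(s_i)^{\pm1}=t^{o(1)}$ and $(x,n)=(\mathbf v,\mathbf u)t+o(t)$.

Up to $o(t)$, the positions $y_b$ range over $[-\rho t,0]$ for $b\in B_1$, and over $[0,(1-\lambda)t]$ for $b\in B_2$. The coordinate $\sX$ vanishes near $-(\rho-\lambda)t$ for side~1, and near $(\rho-\lambda)t$ for side~2. These points are at distance of order $t$ from the ends of the two ranges. So with $s=s_i$, both sequences are $\delta$-flat for $\delta=Ct^{\alpha-1/3}$.

Propositions~\ref{PropFlat} and~\ref{PropDecoupling} therefore apply, with $\vartheta_i=\e_iW(s_i)$ and $\mathcal E\le t^{-1}W(s_1)W(s_2)$. The circle in \eqref{eqExact} encloses $c_1$ but not $c_2$. Taking the residue at $c_1$, we obtain
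\begin{equation}\label{eqCore}
\begin{aligned}
\Pb(X_t=x,N_t=n)={}&\frac{c_1-c_2}{c_1c_2}\,4\he_1\he_2F'(s_1)F'(s_2)\\
&+\Or\big(\delta t^{-2/3}F(s_1)W(s_1)F(s_2)W(s_2)\big).
\end{aligned}
\end{equation}
The first term is $\pi_t(x,n)$. Since $F(s)W(s)\le Ce^{-M|s|}$, this proves \eqref{eqMain}. Summing over $(x,n)$ gives the bound on the sum.

If the deviations are $o(|k|^{1/3})$, then \eqref{eqCore} holds with $\delta=o(1)$, uniformly for bounded $s_1,s_2$. The mass of $\pi_t$ on $\{|s_1|,|s_2|\le S\}$ tends to $(F(S)-F(-S))^2$, and its total mass tends to $1$. Letting $S\to\infty$ proves the last assertion. \qed

\subsubsection{Proofs of Corollary~\ref{CorMoments} and Proposition~\ref{PropSharp}}
The number $\pi_t(x,n)$ is the density of $(\mathcal X,\mathcal N)$ at the rescaled point, multiplied by the area $2t^{-2/3}$ of a lattice cell. This density and its gradient decay faster than any exponential. So its Riemann sums, over quadrants or against $g$, have error $\Or(t^{-1/3})$. Together with \eqref{eqMain} this proves the corollary.

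For the proposition, let $\alpha\in[0,1/3]$ and fix a positive integer $m$. Put $y_k=-\lfloor k/\rho\rfloor$ for $k<0$, and
\[
y_k=-\lfloor k/\lambda\rfloor-m\lfloor2^{j\alpha}\rfloor\qquad\text{for }2^j\le k<2^{j+1},\ j\ge0 .
\]
Take $t=t_j$ with $\lambda(\rho-\lambda)t_j=3\cdot2^{j-1}$, and let $\varsigma=2^{2/3}\e_1\lambda m\lfloor2^{j\alpha}\rfloor$. This shift is of order $mt^{\alpha-1/3}$.

With the parameter $s=s_1-\varsigma$, side~1 is $C\e$-flat, as witnessed by the $j$th dyadic block. For large $j$, the constants do not depend on $m$. So, for bounded $s_1-\varsigma$ and $s_2$, \eqref{eqCore} holds with $s_1-\varsigma$ in place of $s_1$, and with an error $\Or(t^{-1})$ whose constant does not depend on $m$.

If $\alpha<1/3$, choose $m$ large and $(s_1,s_2)$ near a point where $F''(s_1)F'(s_2)\ne0$. The difference from $\pi_t$ is then at least $\gamma t^{\alpha-1}$. If $\alpha=1/3$, then $\varsigma$ has a positive limit, so the limit law along $(t_j)$ is a non-trivial translate of that of $(\mathcal X,\mathcal N)$. \qed

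\subsubsection{Proof of Theorem~\ref{ThmGeneral}}
Take $s=0$ on both sides, so that \eqref{eqGeneralIC} gives \eqref{eqAdm}. It also gives $|y_b|\le Ct$, because $h_1(y_b,0)\le y_b+2l+2$ on $B_1$ and $h_2(y_b,0)\le2r-y_b$ on $B_2$. Hence $B_1$ and $B_2$ are admissible. So is the extension of $B_2$ used in Lemma~\ref{LemOneSided}, and its additional labels have $\sX_b\le-\gamma t^{1/3}$. By Proposition~\ref{PropBounds}, $|\cK(k,k')|\le C\e e^{-\he(k+k')}$.

We have no lower bound on $\det D_i$, so we introduce parameters. Multiply the $i$th diagonal block of $K$ by $\zeta_i$, and fix $\theta$. By Hadamard's inequality, the functions $\zeta\mapsto\det(I+\zeta\cK_i)$ are uniformly bounded on $|\zeta|\le4$. They equal $1$ at $0$. By Montel's theorem, each has modulus at least $\gamma$ on some circle of radius between $2$ and $3$.

On that circle, Fredholm's formula for the resolvent and Hadamard's inequality give $|((I+\zeta\cK_i)^{-1}-I)(k,k')|\le C\e e^{-\he(k+k')}$. So \eqref{eqReg} holds with $\vartheta=C\e$. Let $\mathfrak f_i(p,q)=\det D_i\cdot Q_i(p,q)$, which is a polynomial in $\zeta_i$. On the product of the two circles, Proposition~\ref{PropDecoupling} gives
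\begin{equation}\label{eqGen1}
\Delta(\theta)=-\frac{(c_1-c_2)^2\,\mathfrak f_1(1,1)\mathfrak f_2(1,1)}{c_1c_2(\theta-c_1)(\theta-c_2)}+\Or(t^{-1}).
\end{equation}
The error is a polynomial in $(\zeta_1,\zeta_2)$. By the maximum principle, \eqref{eqGen1} also holds at $\zeta_1=\zeta_2=1$.

At that point $\mathfrak f(p,q)$ is the coefficient of $\zeta$ in $\det(D+\zeta\Psi[q]\Phi[p])$, so
\[
\mathfrak f(p,q)=\sum_{m\ge0}\frac1{m!}\sum_{k_1,\dots,k_m\ge0}\det\begin{pmatrix}H(p,q)&H(p,q_{k_j})\\ H(p_{k_{j'}},q)&\cK(k_{j'},k_j)\end{pmatrix}_{1\le j',j\le m}.
\]
Apply Hadamard's inequality to this series, with \eqref{eqpk} and Proposition~\ref{PropBounds}(a),(b). We find $\mathfrak f_i(1,1)=\Or(\e)$. Moreover, this quantity changes by $\Or(\e^2)$ when we replace $\omega_i$ by $c/w$, replace $p=1$ by $c/v$, or extend $B_2$. After these changes it equals $-c_i\Pb(h_i(x,t)=n)$, by Lemma~\ref{LemOneSided}. Insert this in \eqref{eqGen1} and integrate over $\theta$. \qed

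\subsection{Proofs of the preliminary results}
\subsubsection{Proof of Lemma~\ref{LemContours}}
Write $\sigma_0=\re\sigma$ and $\kappa_0=\chi\nu^2\e^2/2$. On the loops,
\begin{equation}\label{eqModuli}
|w|=ce^{d\sigma_0-\kappa_0},\qquad |1-w|=de^{-c\sigma_0-\kappa_0}.
\end{equation}
The inequality $|w|+|1-w|\ge1$ forces $|\sigma_0|\ge\nu\e/2$. The sign of $\sigma_0$ is read off at the real points near $c$. The two inclusions now follow from \eqref{eqModuli}.

Near $c$, the inequality $\re\kappa>0$ and \eqref{eqLocal} give $|\sigma|\le C|\sigma_0|$. Away from $c$, $|\sigma_0|$ is bounded below, since $\re\sigma=\re\kappa=0$ only at $c$. So $|\sigma_0|$ is comparable to $|w-c|$.

Finally, $2\re w=1+|w|^2-|1-w|^2$ and \eqref{eqModuli} give
\[
\re f=\int_0^{\sigma_0}\chi\big(ce^{2dy}+de^{-2cy}-1\big)\,dy+\Or(\e^2|\sigma_0|+\e^4).
\]
The integrand is at least $\gamma y^2$ on bounded sets, which proves the bound on $t\re f$. \qed

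\subsubsection{Random walk representation and proof of Proposition~\ref{PropBounds}}
The \emph{forward walk} takes the step $(1,1)$ with probability $c$ and $(1,-1)$ with probability $d$. The \emph{backward walk} takes the opposite steps with the same probabilities. For both walks $\sY$ is a martingale with increments bounded by $\e$. By \eqref{eqE}, $1/E(w;\cdot)$ is harmonic for the backward walk. On a column $\{y\}\times\Z$, the values of $\sY$ have spacing $\e$.

Mark the edges $\mathfrak e_b$ joining $A_b'=A_b-(1,1)$ to $A_b$. For $a<b$, put $j=y_a+a-y_b-b$ and $k=b-a$. The residue \eqref{eqTK} gives, after normalization,
\[
T_{ab}=c^jd^k\binom{j+k-1}{k}.
\]
This is the probability that the forward walk from $A_b$ uses $\mathfrak e_a$. Also $T_{aa}=1$, and $T_{ab}=0$ for $a>b$. Hence $T^{-1}=I-\Pi$, where $\Pi_{ab}$ is the probability that $\mathfrak e_a$ is the first marked edge used by that walk. Reversing paths, $\Pi_{ab}$ is also the probability that $\mathfrak e_b$ is the first marked edge used by the backward walk from $A_a'$. So the row and column sums of $\Pi$ are at most $1$.

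Let
\[
\psi(A)=\oint_{\Gamma_1}\frac{q(u)\,du}{(u-1)^2E(u;A+(1,1))},
\]
so that $\psi$ is backward harmonic and $\psi(A_b')=\Psi_b[q]$. Let $V(A)$ be the expectation of $\psi(A_b')$, where $\mathfrak e_b$ is the first marked edge used by the backward walk from $A$. The contribution is $0$ if there is no such edge. Then
\begin{equation}\label{eqMu}
H(p,q)=\sum_b\Phi_b[p]\,\mu_b,\qquad \mu=(I-\Pi)\Psi[q],\qquad \mu_b=(\psi-V)(A_b').
\end{equation}
The function $\psi-V$ is harmonic for the backward walk killed on marked edges. Reversing paths again, for any $y<y_b$,
\begin{equation}\label{eqBlock}
c\,\mu_b=\sum_{A\text{ in column }y}(\psi-V)(A)\,\Pb_A(\mathfrak e_b\text{ is the first marked edge of the forward walk}).
\end{equation}

We now insert Lemma~\ref{LemContours} in \eqref{eqE}. The last assertions of (c) follow, since $|\sX_b|\le Ct^{1/3}$ and $(\sY_b^-)^{3/2}\le Ct^{3/10}$. More precisely, use
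\[
\sup_{\varrho\ge2M}(-\varrho y-\gamma\varrho^3)\le-2My^++C(y^-)^{3/2},
\]
and note that the part of a loop within distance $\varrho$ of $c$ has length $\Or(\varrho)$. We are free to use either value of $\nu$. With $e_\pm(\sX)=\min_\nu e^{\pm\nu^2\sX}$, this gives
\begin{equation}\label{eqPointwise}
\begin{aligned}
|\Phi_b[p]|&\le\e W(s)W(\sY_b)\,e_-(\sX_b)\|p\|,\\
|\psi(A)|&\le\e W(s)W(\sY(A))\,e_+(\sX(A))\|q\|.
\end{aligned}
\end{equation}
Note that $e_+(\sX)e_-(\sX)\le e^{-9|\sX|}$. By \eqref{eqAdm}, $W(\sY_b)\le Ce^{|\sX_b|}$. The function $e_+(\sX)e^{|\sX|}$ is increasing, and $e_-(\sX)e^{|\sX|}$ is decreasing. Consequently,
\begin{equation}\label{eqV}
|V(A)|\le\e W(s)\,e_+(\sX(A))e^{|\sX(A)|}\|q\|,
\end{equation}
and, for $a\le b$,
\[
|\Phi_a[p]\Psi_b[q]|\le W(s)\,e^{-7\max(|\sX_a|,|\sX_b|)}\|p\|\|q\|.
\]
The last bound and the substochasticity of $\Pi$ prove (b).

For (a), cut the columns into blocks $(y,y+\lfloor\e^{-2}\rfloor]$. Fix one block, let $\sX$ be the coordinate of its column $y$, and put $\Lambda=C(1+|\sX|)^{3/5}$. Let $Z$ be the maximal displacement of $\sY$ during $\lfloor\e^{-2}\rfloor$ forward steps. By Azuma's inequality, $\Pb(Z>u)\le2e^{-u^2/2}$.

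Suppose the walk from $A$ in column $y$ uses an edge $\mathfrak e_b$ in the block. Then $\sY(A)\ge-\Lambda-Z$ and $W(\sY_b)\le Ce^{C\Lambda^{3/2}-(\sY(A)-Z)^+}$. So \eqref{eqBlock}, \eqref{eqPointwise} and \eqref{eqV} yield
\begin{equation}\label{eqMuBound}
\begin{aligned}
\sum_{b\text{ in block}}|\mu_b|W(\sY_b)&\le W(s)\|q\|\,e_+(\sX)e^{|\sX|}\,\E\big[(1+\Lambda+Z)e^{C(\Lambda+Z)^{3/2}}\big]\\
&\le W(s)\|q\|\,e_+(\sX)e^{2|\sX|}.
\end{aligned}
\end{equation}
Here the sum over $A$ has absorbed the factor $\e$, and we used $\Lambda^{3/2}\le C(1+|\sX|)^{9/10}$. Combine this with \eqref{eqMu} and \eqref{eqPointwise}, and sum over the blocks, to get (a).

The proofs of (a) and (b) did not use the bound $|y_b|\le C_1t$. They apply equally to infinite $I$, with $H$ defined by the absolutely convergent sum \eqref{eqMu}. \qed

\subsubsection{Proof of Proposition~\ref{PropFlat}}
The main point is the estimate
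\begin{equation}\label{eqKernel}
\cK(k,k')=-\he\Ai\big(s+\he(k+k')\big)+\Or\big(\e\delta W(s)e^{-\he(k+k')}\big).
\end{equation}
By \eqref{eqpk} and Proposition~\ref{PropBounds}(a) we may take $\omega=1$. By part (b) we may restrict to the flat subinterval and then extend it to $I=\Z$, with $|\sY_b|\le2\delta$ for all $b$. We use the notation of the previous proof, with $q=q_{k'}$.

\emph{Step 1: column sums.} Let $S(y)$ be the sum of $V$ over column $y$. For $y_b\le y$, sum over $A$ in this column the probability that the backward walk from $A$ uses $\mathfrak e_b$ first. By path reversal the result is $c(1-\sum_{a:y_a\le y}\Pi_{ab})$. Therefore
\begin{equation}\label{eqS}
S(y)=c\sum_{b:\,y_b\le y}\mu_b .
\end{equation}

\emph{Step 2: reflection.} Let $\mathcal U$ be the set of points $(y,y+2b)$ with $y\ge y_b$, $b\in\Z$. We have $\sY\ge-2\delta$ on $\mathcal U$ and $\sY\le2\delta$ off $\mathcal U$. The backward walk $(S_j)$ leaves $\mathcal U$ exactly when it uses a marked edge. By recurrence and optional stopping, $V=\psi$ on $\mathcal U$; the martingale is bounded by \eqref{eqPointwise}. Thus $V(A)=\E_A\psi(S_\tau)$ for all $A$, where $\tau\ge0$ is the entrance time into $\mathcal U$. By \eqref{eqE},
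\[
V(A)=\oint_{\Gamma_1}\frac{c\,q_{k'}(u)}{u(u-1)^2}\,e^{-tf-z\tilde s+2\kappa\sX(A)/(\chi\e^2)}\,\E_A\big[e^{-z\sY(S_\tau)-\kappa\tau}\big]\,du .
\]
For $A\notin\mathcal U$ we have $|\sY(S_\tau)|\le C\delta$. Regard $\kappa$ as a function of $\sigma$ near $0$. If $\re z>0$ and $\re\kappa(-\e z)>0$, the martingale $\exp(z\sY(S_j)-\kappa(-\e z)j)$ is bounded up to time $\tau$. So
\begin{equation}\label{eqReflection}
\E_A\big[e^{z\sY(S_\tau)-\kappa(-\e z)\tau}\big]=e^{z\sY(A)}.
\end{equation}
Taking $z$ real shows that, for each fixed $\gamma'>0$, $\E_Ae^{-\gamma'\e^2\tau}\le Ce^{-\gamma|\sY(A)|}$. In particular, on all of $\Gamma_1$, the expectation in the formula for $V$ is at most $Ce^{C|z|-\gamma|\sY(A)|}$. By Lemma~\ref{LemContours}, we may then discard the part $|z|>\e^{-1/4}$ of the contour.

On the remaining part, $\kappa(\e z)-\kappa(-\e z)=\Or(\e^3|z|^3)=o(\e^2)$, while $\re\kappa(\e z)$ is of order $\e^2$. So \eqref{eqReflection} applies, and
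\[
|e^{-\kappa(\e z)\tau}-e^{-\kappa(-\e z)\tau}|\le C\e|z|^3e^{-\gamma'\e^2\tau}.
\]
For every $A$, inside or outside $\mathcal U$, we conclude that
\[
\E_A\big[e^{-z\sY(S_\tau)-\kappa\tau}\big]=e^{-z|\sY(A)|}+\Or\big(\delta e^{C|z|-\gamma|\sY(A)|}\big).
\]
The sum of this expression over a column is $\e^{-1}(2/z+\Or(\delta e^{C|z|}))$.

\emph{Step 3: Taylor expansion.} For $|z|\le\e^{-1/4}$, \eqref{eqLocal} gives
\[
\begin{gathered}
tf=-z^3/3+\Or(\e|z|^4),\qquad 2\kappa/(\chi\e^2)=z^2+\Or(\e|z|^3),\\
du=\chi\e(1+\Or(\e|z|))\,dz,\qquad q_{k'}=e^{-c\e k'z}+\Or(\e|z|^2e^{-\he k'}).
\end{gathered}
\]
The same expansions hold on $\Gamma_0$, with $p_k$ close to $e^{c\e kz}$. Let $\mathcal C_\nu$ be the right branch of $\{\re z^2=\nu^2\}$, oriented upwards. Put $\alpha'=\tilde s+c\e k$, $\beta'=\tilde s+c\e k'$, and
\[
\mathcal A(\sX)=\int_{\mathcal C_\nu}e^{z^3/3-z^2\sX-\alpha'z}\,dz,\qquad
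\mathcal S(\sX)=\int_{\mathcal C_\nu}\frac2z\,e^{z^3/3+z^2\sX-\beta'z}\,dz .
\]
Near $c$, the loop $\Gamma_1$ runs downwards and $\Gamma_0$ runs upwards. Substituting $z\to-z$ on $\Gamma_0$, and using either value of $\nu$, we get
\begin{equation}\label{eqApprox}
\begin{aligned}
\Phi_b[p_k]&=\chi\e\,\mathcal A(\sX_b)+\Or\big(\e\delta W(s)e^{-\he k}e_-(\sX_b)e^{|\sX_b|}\big),\\
S(y)&=-\chi d^{-2}\,\mathcal S(\sX)+\Or\big(\delta W(s)e^{-\he k'}e_+(\sX)e^{|\sX|}\big),
\end{aligned}
\end{equation}
where $\sX$ is the coordinate of column $y$. The functions $\mathcal A,\mathcal A',\mathcal A''$ are bounded by $W(s)e^{-\he k}e_-(\sX)$. The functions $\mathcal S,\mathcal S'$ are bounded by $W(s)e^{-\he k'}e_+(\sX)$.

Insert the first line of \eqref{eqApprox} in \eqref{eqMu}, and control the error by \eqref{eqMuBound}. Then sum by parts using \eqref{eqS}, and insert the second line. Since $\chi^2/(cd^2)=c$,
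\[
\cK(k,k')=c\,\e\int_\R\mathcal S(\sX)\mathcal A'(\sX)\,d\sX+\Or\big(\e\delta W(s)e^{-\he(k+k')}\big).
\]
Call the integration variables $z$ in $\mathcal A$ and $z'$ in $\mathcal S$. For $\sX>0$ take $z\in\mathcal C_{5M}$ and $z'\in\mathcal C_{4M}$, and for $\sX<0$ exchange the two contours. The two half-lines contribute, with opposite signs, the double integral of
\[
\frac{2z^2}{z'(z^2-z'^2)}\,e^{z^3/3+z'^3/3-\alpha'z-\beta'z'} .
\]
Only the residue at $z=z'$ survives, and
\[
\int_\R\mathcal S\mathcal A'\,d\sX=-\int_{\mathcal C_\nu}e^{2z^3/3-(\alpha'+\beta')z}\,dz=-2^{-1/3}\Ai\big(2^{-1/3}(\alpha'+\beta')\big).
\]
This proves \eqref{eqKernel}.

\emph{Step 4: determinant and resolvent.} Identify $\cK$ with the kernel $\he^{-1}\cK(\lfloor u/\he\rfloor,\lfloor v/\he\rfloor)$ on $L^2(\R_+)$. By \eqref{eqKernel} it equals $-\mathcal B_s+\mathcal D$, where $|\mathcal D(u,v)|\le\delta W(s)e^{-u-v}$. From $\mathcal R_s=\mathcal B_s+\mathcal B_s(I-\mathcal B_s)^{-1}\mathcal B_s$ and \eqref{eqGap} we get $|\mathcal R_s(u,v)|\le W(s)e^{-u-v}$. Now write
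\[
I+\cK=(I-\mathcal B_s)\big(I+(I+\mathcal R_s)\mathcal D\big).
\]
When $\delta W(s)$ is small, the Neumann series for the second factor converges among kernels bounded by a multiple of $e^{-u-v}$. So does the trace series for its determinant. Hence $\det(I+\cK)=F(s)(1+\Or(\delta W(s)))$ and
\[
\big((I+\cK)^{-1}-I\big)(k,k')=\he\,\mathcal R_s(\he k,\he k')+\Or\big(\e\delta W(s)e^{-\he(k+k')}\big).
\]
This gives \eqref{eqReg}. By \eqref{eqWoodbury},
\[
Q(p_0,q_0)=1-(I+\cK)^{-1}(0,0)=-\he\,\mathcal R_s(0,0)+\Or(\e\delta W(s)).
\]
Finally, $Q(1,1)-Q(p_0,q_0)=\Or(\e^2W(s))$ by \eqref{eqpk} and \eqref{eqReg}. \qed

\subsubsection{Proof of Proposition~\ref{PropDecoupling}}
We attach the index $i$ to the objects of side $i$, and use the loops with $\nu=4M$.

\emph{Step 1: the off-diagonal blocks.} For $a\in B_{i'}$ and $b\in B_i$ with $i\ne i'$, we claim that
\begin{equation}\label{eqOff}
(T+K)_{ab}=\oint_{\Gamma_0^{(i)}}dv\oint_{\Gamma_1^{(i')}}du\,\frac{\omega_i(v)E_i(v;A_b)}{\omega_{i'}(u)E_{i'}(u;A_a)}\frac{v-1}{(u-1)^2(v-u)}+\Or(e^{-\gamma t}).
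\end{equation}
If $i'=1$, then $T_{ab}=0$ and the loops lie in disjoint discs, so \eqref{eqOff} is exact.

If $i'=2$, the loops cross. In the coordinates $(\log|w|,\log|1-w|)$ on the upper half-plane they are straight segments with different slopes. So they meet transversally, at exactly two points $w_*$ and $\bar w_*$. These points stay away from the real axis as $t\to\infty$. In particular, $1/|v-u|$ has a bounded integral.

Enlarging the $u$-contour to $\Gamma_1^{(2)}$ produces the double integral in \eqref{eqOff}. It also produces the integral of
\[
\frac{g_b(w)}{(w-1)g_a(w)}=(w-\theta)w^{-1-j}(w-1)^{-1-k},\qquad j\ge0,\ k\ge1,
\]
along the arc of $\Gamma_0^{(1)}$ from $\bar w_*$ to $w_*$ that passes near $c_1$. Extend this arc by vertical rays to $\pm{\rm i}\infty$. The integral over the extended path is $-T_{ab}$. So $T_{ab}$ plus the integral over the arc equals minus the integral over the rays.

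Along the rays, $|w|$ and $|w-1|$ increase. After normalization, the integrand there is thus at most $C|w|^{-2}|E_1(w_*;A_b)/E_2(w_*;A_a)|$. By Proposition~\ref{PropBounds}(c) this is at most $|w|^{-2}e^{-\gamma t}$, which proves \eqref{eqOff}.

Next put $\varpi=((u-c_{i'})-(v-c_i))/(c_i-c_{i'})$ and $m=\lfloor\sqrt t\rfloor$. Then
\[
\frac1{v-u}=\frac1{c_i-c_{i'}}\sum_{j<m}\varpi^j+\frac{\varpi^m}{v-u}.
\]
Where $|\varpi|\le1/2$, the last term contributes at most $2^{-m}e^{Ct^{1/3}}$ to \eqref{eqOff}. Elsewhere it contributes at most $C^me^{-\gamma t}$, by Proposition~\ref{PropBounds}(c). For $j\le m$ we have $\|(w-c)^j\|\le(\e t^{1/4})^j$, and $\e t^{1/4}\to0$. Expanding the powers of $\varpi$, we find that each off-diagonal block is a finite sum
\begin{equation}\label{eqFiniteRank}
\sum_j\Psi^{(i')}[\tilde q_j]\,\Phi^{(i)}[\tilde p_j],\qquad\sum_j\|\tilde p_j\|\|\tilde q_j\|\le C,
\end{equation}
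plus a matrix with entries $\Or(e^{-\gamma\sqrt t})$.

\emph{Step 2: perturbation series.} Let $\mathbf D=D_1\oplus D_2$, and let $\mathbf O$ consist of the two blocks \eqref{eqFiniteRank}. The trace of $(\mathbf D^{-1}\mathbf O)^j$ is a sum of products of $j$ factors $Q_i$, with $i$ alternating. By \eqref{eqReg} it is at most $2(C\vartheta_1\vartheta_2)^{j/2}$, and it vanishes for odd $j$. Hence
\[
\det(\mathbf D+\mathbf O)=\det D_1\det D_2\,(1+\Or(\vartheta_1\vartheta_2)).
\]
The Neumann series for $(\mathbf D+\mathbf O)^{-1}$ converges for the same reason, and its entries are at most $e^{Ct^{1/3}}$. All matrices have size $\Or(t)$. So the remainder from Step~1 changes this inverse by $\Or(e^{-\gamma\sqrt t})$, and the determinant by a factor $1+\Or(e^{-\gamma\sqrt t})$.

On $B_i$, the borders are $\mathsf V_{j\cdot}=\Phi^{(i)}[p^j_i]$ and $\mathsf U_{\cdot j}=\Psi^{(i)}[q^j_i]$, where
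\[
p_i^j(v)=\frac{\omega_i(v)}{v^j(v-\theta)},\qquad q_i^j(u)=\frac{u^j}{\omega_i(u)} .
\]
For $i=1$ the pole at $v=\theta$ cancels. For $i=2$ it lies outside the loop, at a fixed distance. So these functions are analytic and bounded in fixed neighborhoods of their loops. Let $\mathcal Q_i=(Q_i(p_i^j,q_i^{j'}))_{j,j'=0,1}$. Every term of the Neumann series except the first contains both $Q_1$ and $Q_2$. Taking the Schur complement, we obtain
\[
\Delta(\theta)=\det(T+K)\,\det\big(\mathcal Q_1+\mathcal Q_2+\Or(\vartheta_1\vartheta_2+e^{-\gamma\sqrt t})\big).
\]

\emph{Step 3: the $2\times2$ determinant.} A row operation and a column operation replace $p_i^1$ and $q_i^1$ by functions vanishing at $c_i$. These have norm $\Or(t^{-1/3})$, so $\det\mathcal Q_i=\Or(t^{-2/3}\vartheta_i^2)$. Likewise,
\[
(\mathcal Q_i)_{jj'}=Q_i(1,1)\,\frac{c_i^{j'-j}}{c_i-\theta}+\Or(t^{-1/3}\vartheta_i).
\]
The expression $\det(\mathcal Q_1+\mathcal Q_2)-\det\mathcal Q_1-\det\mathcal Q_2$ is bilinear in $(\mathcal Q_1,\mathcal Q_2)$. It therefore equals
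\[
Q_1(1,1)Q_2(1,1)\,\frac{(c_2^{-1}-c_1^{-1})(c_2-c_1)}{(c_1-\theta)(c_2-\theta)}+\Or(t^{-1/3}\vartheta_1\vartheta_2).
\]
Collecting the errors gives \eqref{eqDecoupling}. The diagonal blocks entered only through \eqref{eqReg}, so the last assertion of the proposition follows as well. \qed

\end{document}
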